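\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\im}{{\rm i}}
\newcommand{\td}{\text{d}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Pin}{P_{\rm in}}
\newcommand{\Pout}{P_{\rm out}}

\begin{document}

\title{Quantum Schwarzschild-(A)dS Black Holes:\\ Conservation and Positivity of Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Unitarity in unimodular time replaces the singularity of a Schwarzschild--(Anti-)de Sitter black hole by a transition to a white hole. Gielen and Ried found that the mass is conserved and positive for certain Gaussian states, while other states reverse its sign. We construct the mass operator of this model and determine, for arbitrary self-adjoint extensions of the Hamiltonian and arbitrary states, how far conservation and positivity can be made exact. An index argument shows that no extension conserves the mass distribution of every state. The obstruction comes from the unbounded length of the fiducial cell. Once this length is bounded, exactly one extension, up to a phase, conserves the mass. The resulting theory has a self-adjoint mass operator commuting with the Hamiltonian and an invariant sector in which every state has positive mass, and it reproduces the known quantum-corrected metric. Without such a bound, we classify all extensions that conserve the probability of positive mass. Those for which the white hole mass is also independent of the cell form a one-parameter family. They are given by a Hankel transform and obey the exact law $M_{\rm WH}M_{\rm BH}=M_0^2$.
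\end{abstract}

\section{Introduction}

General relativity predicts its own breakdown inside black holes \cite{penrose}, and a basic question for any quantisation of gravity is what it puts in place of the singularity. A frequent answer is a transition in which the interior re-expands as a white hole. This answer raises two further questions. The first is whether the white hole has the mass of the black hole it came from. The second goes back to Horowitz and Myers \cite{HM}: a theory that removes all singularities may also regularise the negative-mass Schwarzschild solution and so lose its stable ground state, unless something keeps negative masses out.

Both questions can be posed precisely in minisuperspace. If a clock reaches the singularity at a finite reading, unitary evolution in that clock must continue past it \cite{GD}. Unimodular gravity \cite{HT,unruh} supplies such a clock, which was applied to planar black holes in \cite{GMP}. Gielen and Ried \cite{GR} treated the Schwarzschild--(Anti-)de Sitter spacetime. They singled out self-adjoint extensions of the Hamiltonian labelled by a real number $\beta$, and derived a nonsingular effective metric for Gaussian states, which they analysed further in \cite{GR2}. In these states the black and white hole masses are equal and have the sign of $\beta$. They also found ``tunnelling'' states in which the mass changes sign, so that conservation and positivity hold only for selected states. The mass was read off from the asymptotics of expectation values, and the construction of a mass operator was left open. To our knowledge it has remained so.

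Much is known about the mass when no transition is present. It is conjugate to a difference of Killing times \cite{kuchar}. Cavagli\`a, de Alfaro and Filippov \cite{CAF} introduced canonical variables closely related to ours and showed that the mass acts as a momentum on a half-line, so that it is not self-adjoint. They also noted that a cut-off on the conjugate variable quantises its square. Discrete spectra from periodicity in Killing time appear in \cite{kastrup}, and other mass operators in \cite{KL,sartini}. In effective polymer models with a transition, Bodendorfer, Mele and M\"unch \cite{BMM1,BMM2} found that the two masses are non-commuting observables, and related their independence to the role of the fiducial cell. None of these works determines which relations between the masses unitarity allows.

In this article we answer that question in the model of \cite{GR}. The self-adjoint extensions considered there all conserve the length of the fiducial cell. We allow all extensions, and construct the mass operator together with the probability distributions of the black and white hole mass. Our first result is that no extension makes these distributions equal for all states, even within a restricted range of masses. In particular, no self-adjoint extension of the mass operator commutes with any self-adjoint extension of the Hamiltonian.

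Our second result is that a bound on the cell length removes this obstruction. Mass conservation then fixes the extension uniquely up to a phase. The theory has a conserved self-adjoint mass and an invariant positive-mass sector, with no assumption of semiclassicality, and this sector contains states that reproduce the effective metric of \cite{GR}. The construction extends to the full Hilbert space if the mass operator is given boundary conditions at a discrete set of cell lengths.

Our third result concerns theories without such a modification. We find all extensions for which the white hole mass does not depend on the cell length, and all extensions that conserve the probability of positive mass in every state. The two classes intersect in a one-parameter family, in which the mass is inverted by the transition.

Section \ref{sec:cl} introduces the classical theory. In section \ref{sec:con} we construct the self-adjoint extensions and the mass distributions, and in section \ref{sec:an} we prove the three results and compute the effective metric. Section \ref{sec:dis} discusses their meaning and limitations, and longer calculations are in the appendix. We use units $\hbar=c=8\pi G=1$.

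\section{Classical theory}
\label{sec:cl}

\subsection{Hamiltonian formulation}

Following \cite{GR}, we write the metric as
\begin{equation}
\td s^2=-\frac{\eta N^2}{\xi}\td t^2+\frac{\xi}{\eta}\td z^2+\eta^2\td\Omega^2\,,
\label{eq:metric}
\end{equation}
where $\eta>0$, $\xi\in\R$ and $N$ depend only on $t$. The $z$ direction is restricted to a fiducial cell whose coordinate volume $4\pi\Delta z$ is set to one. In the Henneaux--Teitelboim formulation \cite{HT} the cosmological constant $\Lambda$ is the momentum conjugate to unimodular time $T$, and the reduced theory has the single constraint $\pi_\eta\pi_\xi+1-\Lambda\eta^2=0$. Evolution in $T$ is therefore generated by
\begin{equation}
H_S=-\Lambda=-\frac{\pi_\eta\pi_\xi+1}{\eta^2}\,.
\end{equation}
The momentum $k:=\pi_\xi$ is conserved and $\td\eta/\td T=-k/\eta^2$. Thus $k>0$ describes a black hole and $k<0$ a white hole. (Our $k$ is the label of the wavefunctions in \cite{GR}, and minus the constant called $k$ in their classical solutions.)

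\subsection{Mass and cell length}

Along a solution $\td\xi/\td\eta=\pi_\eta/k$, so the constraint implies that
\begin{equation}
m:=k^2\xi+\eta-\frac{\Lambda}{3}\eta^3=\pi_\xi^2\,\xi-\frac13\eta\,\pi_\eta\pi_\xi+\frac23\eta
\label{eq:mcl}
\end{equation}
is constant. We also define
\begin{equation}
\ell:=\frac{1}{|k|}\,,\qquad x:=-\frac{\eta^3}{3k}\,.
\label{eq:lx}
\end{equation}
Then $\xi/\eta=\ell^2(m/\eta-1+\Lambda\eta^2/3)$. Comparison with the Schwarzschild--(A)dS metric shows that $m=2GM=M/4\pi$, and we will simply call $m$ the mass. It also shows that the cell covers an interval $\ell/4\pi$ of Schwarzschild time. We call $\ell$ the cell length; it has no effect on the local geometry. Finally $\td x/\td T=1$, so $x$ is the unimodular time measured from the singularity. It is negative for a black hole and positive for a white hole.

The Poisson bracket
\begin{equation}
\{\ell,m\}=\sgn(k)
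\end{equation}
has opposite signs on the two branches. A smooth canonical map between them with $m'=m$ would have $\ell'=-\ell+h(m)$ for some function $h$, which is negative for large $\ell$. This suggests an obstruction to mass conservation. It does not prove one in the quantum theory, because unitary maps need not come from smooth canonical maps.

\section{Constructing the quantum theory}
\label{sec:con}

We keep the Hilbert space $\mathcal{H}=L^2((0,\infty)\times\R,\,2\eta^2\td\eta\,\td\xi)$ and the Wheeler--DeWitt equation $\im\partial_T\psi=\hat H_S\psi$ of \cite{GR}. Ordering (\ref{eq:mcl}) symmetrically with respect to this measure, we have
\begin{equation}
\hat H_S=\frac{1}{\eta^2}(\partial_\eta\partial_\xi-1)\,,\qquad
\hat m=-\partial_\xi\,\xi\,\partial_\xi+\frac13\Big(\eta\partial_\eta+\frac32\Big)\partial_\xi+\frac23\eta\,.
\label{eq:ops}
\end{equation}
Both operators are initially defined on smooth functions of compact support. Let $\hat\psi(\eta,k)=(2\pi)^{-1/2}\int\td\xi\,e^{-\im k\xi}\psi(\eta,\xi)$, and use (\ref{eq:lx}) to define
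\begin{equation}
\Psi(x,\ell)=\sqrt2\,|k|^{3/2}e^{\im\eta/k}\,\hat\psi(\eta,k)\,.
\label{eq:transf}
\end{equation}
In appendix \ref{app:nf} we show that this maps $\mathcal{H}$ unitarily onto $L^2(\R_x;\cK)$, where $\cK=L^2((0,\infty),\td\ell)$, and that
\begin{equation}
\hat H_S=-\im\partial_x\quad(x\ne0)\,,\qquad \hat m=\im\sgn(x)\,\partial_\ell\,.
\label{eq:nf}
\end{equation}
On a single branch this is the structure found in \cite{CAF}.

\subsection{Self-adjoint extensions}

The domain of $\hat H_S^*$ consists of the $\cK$-valued functions that are of Sobolev class $H^1$ on each of the half-lines $x<0$ and $x>0$ (appendix \ref{app:nf}). Integration by parts gives
\begin{equation}
\langle\Psi_1,\hat H_S^*\Psi_2\rangle-\langle\hat H_S^*\Psi_1,\Psi_2\rangle
=\im\langle\Psi_1(0^+),\Psi_2(0^+)\rangle_\cK-\im\langle\Psi_1(0^-),\Psi_2(0^-)\rangle_\cK\,.
\end{equation}
The deficiency spaces are the two copies of $e^{-|x|}\cK$ supported on the half-lines. By von Neumann's theorem \cite{RS}, the self-adjoint extensions $\hat H_U$ are therefore given by
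\begin{equation}
\Psi(0^+)=U\,\Psi(0^-)\,,\qquad U\ \text{an arbitrary unitary operator on }\cK\,.
\end{equation}
The general solution of the Wheeler--DeWitt equation is
\begin{equation}
\Psi(x,T)=\begin{cases}\Phi(x-T)\,,&x<0\,,\\ U\Phi(x-T)\,,&x>0\,,\end{cases}
\qquad \Phi\in L^2(\R;\cK)\,.
\label{eq:sol}
\end{equation}
Every state is a black hole at early times and a white hole at late times, and $U$ is the scattering operator between the two.

The extensions of \cite{GR} are the multiplication operators $U=e^{\im\chi(1/\ell)}$, with the preferred family $U_\beta=e^{\im\beta/\ell}$. These are exactly the extensions that conserve $\ell$. Since $\ell$ is a property of the fiducial cell, we will not impose this.

\subsection{Mass distributions}
\label{sec:dist}

The operator $\hat m$ has self-adjoint extensions on $\mathcal{H}$, for instance the one defined by $\Psi(x,0)=\Psi(-x,0)$. We now show that they all assign the same mass distributions to the black hole and to the white hole. For $u\in\cK$ let
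\begin{equation}
(\cB u)(m)=\int_0^\infty\frac{\td\ell}{\sqrt{2\pi}}\,e^{-\im m\ell}u(\ell)\,,\qquad(\cW u)(m)=(\cB u)(-m)\,.
\end{equation}
By the Paley--Wiener theorem, $\cB$ and $\cW$ are isometries onto the Hardy spaces $\cA_-,\cA_+\subset L^2(\R,\td m)$ of the lower and upper half-plane respectively. For a bounded function $f(m)$ we define the Wiener--Hopf operators
\begin{equation}
B(f)=\cB^*f\,\cB\,,\qquad W(f)=\cW^*f\,\cW\,.
\end{equation}
Let $S_a$, for $a\ge0$, be the isometry that lengthens the cell: $(S_au)(\ell)=u(\ell-a)$ for $\ell>a$, and zero otherwise. Then
\begin{equation}
B(e^{-\im am})=S_a=W(e^{\im am})\,.
\label{eq:shift}
\end{equation}

Now let $\tilde m$ be any self-adjoint extension of $\hat m$, and let $\Psi$ be smooth and compactly supported in $x<0$, $\ell>0$. The curve $a\mapsto S_a\Psi$ stays in the domain of $\tilde m$ and satisfies $\im\partial_aS_a\Psi=\tilde mS_a\Psi$. Hence $e^{-\im a\tilde m}\Psi=S_a\Psi$ for $a\ge0$, and by density this holds for all $\Psi$ supported in $x<0$. This fixes the characteristic function of $\tilde m$ in such a state, and (\ref{eq:shift}) gives
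\begin{equation}
\langle\Psi,f(\tilde m)\Psi\rangle=\int\td x\,\langle\Psi(x),B(f)\Psi(x)\rangle_\cK\,.
\end{equation}
The same argument applies in $x>0$ with $W$ in place of $B$. In (\ref{eq:sol}) the norm of the part in $x>0$ tends to zero as $T\to-\infty$, and that of the part in $x<0$ tends to zero as $T\to+\infty$. The distribution of $\tilde m$ therefore converges in these limits to
\begin{equation}
\td\Pin=\td m\int\td x\,|\cB\Phi(x)|^2\,,\qquad \td\Pout=\td m\int\td x\,|\cW U\Phi(x)|^2\,,
\label{eq:P}
\end{equation}
whichever $\tilde m$ was chosen. For a product state $\Phi=\phi(x)u(\ell)$ with normalised factors,
\begin{equation}
\int f\,\td\Pin=\langle u,B(f)u\rangle\,,\qquad\int f\,\td\Pout=\langle u,U^*W(f)Uu\rangle\,.
\label{eq:Pu}
\end{equation}
A linear relation between these two expressions that holds for all $u$ extends to all $\Phi$ by integration over $x$, so we can work in $\cK$ from now on.

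As a first application, consider $U_\beta$. On smooth wave packets the two masses are $m_{\rm in}=-\im\partial_\ell$ and $m_{\rm out}=U_\beta^*(\im\partial_\ell)U_\beta$, so that
\begin{equation}
m_{\rm in}+m_{\rm out}=\frac{\beta}{\ell^2}\,.
\label{eq:beta}
\end{equation}
The Gaussians of \cite{GR} carry the phase $e^{-\im\beta/2\ell}$, which places them at the fixed point $m=\beta/2\ell^2$ of this reflection. Other states behave very differently. Take $u_R=R^{-1/2}\varphi(\ell/R)e^{\im m_1\ell}$ with a normalised $\varphi\in C_c^\infty(1,2)$. Then
\begin{equation}
\|(m_{\rm in}-m_1)u_R\|=\frac{\|\varphi'\|}{R}\,,\qquad
\|(m_{\rm out}+m_1)u_R\|\le\frac{\|\varphi'\|}{R}+\frac{|\beta|}{R^2}\,.
\end{equation}
For every $\beta$ and every $m_1>0$, the mass thus changes sign with probability tending to one as $R\to\infty$.

\section{Analysing the quantum theory}
\label{sec:an}

We can now ask which choices of $U$ conserve the mass or its sign. We begin with what is impossible, since this determines the form that the positive results can take.

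\subsection{Obstruction to mass conservation}
\label{sec:nogo}

We will show the following.
\begin{quote}\itshape
Let $f$ be continuous on the circle $\R\cup\{\infty\}$, with $|f|=1$ and nonzero winding number. Then for every self-adjoint extension
\begin{equation}
\|U^*W(f)U-B(f)\|=2\,.
\label{eq:two}
\end{equation}
\end{quote}
Mass conservation would require this norm to vanish, whereas 2 is the largest value it could have.

We use the Gohberg--Krein index theorem \cite[ch.~7]{douglas}: for such $f$, the operator $W(f)$ is unitary modulo compact operators, and its Fredholm index is minus the winding number of $f$. Since $B(f)$ is obtained from $W(f)$ by $m\to-m$, it has the opposite index. Let $p$ and $q$ be the images of $U^*W(f)U$ and $B(f)$ in the algebra of bounded operators modulo compact ones. Both are unitary. If the norm in (\ref{eq:two}) were less than 2, then $\|q^*p-1\|<2$, so $-1$ would not be in the spectrum of $q^*p$. Then
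\begin{equation}
(1-t)q+tp=q\,(1-t+t\,q^*p)
\end{equation}
would be invertible for all $t\in[0,1]$. We would have a continuous path of Fredholm operators joining two operators of different index, which is impossible. This proves (\ref{eq:two}).

To express this in terms of probabilities, choose any interval $I=[m_1,m_1+\Delta]$, and let $f=e^{2\pi\im(m-m_1)/\Delta}$ on $I$ and $f=1$ elsewhere. The numerical radius of an operator is at least half its norm. By (\ref{eq:Pu}) and (\ref{eq:two}), for each $\epsilon>0$ there is hence a state with
\begin{equation}
\Big|\int f\,\td\Pout-\int f\,\td\Pin\Big|\ge1-\epsilon\,.
\end{equation}
Take any joint distribution of $(m,m')$ with marginals $\Pin$ and $\Pout$. Let $P$ be the probability that $|m-m'|>\epsilon\Delta$ and at least one of the two masses lies in $I$. Outside this event $|f(m)-f(m')|\le2\pi\epsilon$. Therefore $1-\epsilon\le2P+2\pi\epsilon$, and
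\begin{equation}
P\ge\tfrac12-4\epsilon\,.
\end{equation}
Since $I$ is arbitrary, the violation cannot be confined to negative or Planckian masses. Taking $\Delta$ large shows that every extension admits arbitrarily large changes of mass.

If a self-adjoint extension $\tilde m$ commuted with $e^{-\im T\hat H_U}$, its distribution would be independent of $T$ and we would have $\Pin=\Pout$ for all states. Hence \emph{no self-adjoint extension of $\hat m$ is conserved by any self-adjoint extension of $\hat H_S$}.

Exact conservation is not restored by letting the transition entangle the geometry with other degrees of freedom. In the Heisenberg picture, $U^*(\cdot)U$ would then be replaced by a normal, unital, completely positive map $\mathcal{T}$ with $\mathcal{T}(W(f))=B(f)$. By (\ref{eq:shift}) this requires $\mathcal{T}(S_a)=S_a^*$, and the Schwarz inequality for such maps \cite{paulsen} gives
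\begin{equation}
\mathcal{T}(S_aS_a^*)\ge\mathcal{T}(S_a)\mathcal{T}(S_a)^*=S_a^*S_a=1\,.
\end{equation}
But $S_aS_a^*$ is the projection onto $\ell>a$, which decreases strongly to zero as $a\to\infty$. This contradicts the normality of $\mathcal{T}$.

\subsection{Conserved positive mass}
\label{sec:L}

The last argument locates the obstruction at arbitrarily long cells. We therefore fix a length $L>0$, divide the half-line into the intervals $I_j=(jL,(j+1)L)$ with $j=0,1,2,\dots$, and reflect each of them:
\begin{equation}
(U_Lu)(\ell)=u\big((2j+1)L-\ell\big)\,,\qquad\ell\in I_j\,.
\label{eq:UL}
\end{equation}
This is unitary with $U_L^2=1$, so it defines a self-adjoint extension of $\hat H_S$. Each strip $\ell\in I_j$ is invariant under the evolution, and the first strip on its own is the model with bounded cell length $\ell<L$. We will show three things.
\begin{quote}\itshape
(i) For $U=U_L$, every state supported in one strip has $\Pout=\Pin$.

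(ii) In the model with $\ell<L$, this is the only extension that conserves the mass distribution of all states, up to a constant phase in $U$.

(iii) There is a self-adjoint operator $\hat m_L$ on $\mathcal{H}$ which acts as $\hat m$ inside every strip and commutes with $\hat H_{U_L}$. Its positive spectral subspace $\mathcal{H}_+$ is invariant under the evolution.
\end{quote}

For (i), let $u$ be supported in $I_j$. A change of integration variable gives
\begin{equation}
(\cW U_Lu)(m)=e^{\im(2j+1)Lm}\,(\cB u)(m)\,,
\end{equation}
and the phase drops out of (\ref{eq:P}). The violation found in section \ref{sec:nogo} thus occurs only in superpositions of different strips.

For (ii), the extensions of the bounded model are given by unitary operators $U$ on $L^2(0,L)$. Let $s_a$ be the compression of $S_a$ to this space. Conservation of the expectation value of $e^{-\im am}$ in all states means, by (\ref{eq:shift}), that $U^*s_a^*U=s_a$. We also have $U_Ls_aU_L=s_a^*$, so the unitary operator $V=U_LU$ commutes with every $s_a$, and hence with every $s_a^*$. It then commutes with $s_as_a^*$, which is the projection onto $a<\ell<L$. An operator commuting with all these projections is multiplication by a function of $\ell$. Commutation with $s_a$ makes this function constant, so $U$ is a phase times $U_L$.

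For (iii), fix $\vartheta\in(0,2\pi]$. Let $\hat p$ be the direct sum over $j$ of the operators $-\im\partial_\ell$ on $I_j$, where the value at the right endpoint is $e^{\im\vartheta}$ times the value at the left endpoint. This operator is self-adjoint, with a complete set of eigenfunctions $e^{\im m_r\ell}$ restricted to $I_j$, and eigenvalues
\begin{equation}
m_r=\frac{2\pi r+\vartheta}{L}\,,\qquad r\in\mathbb{Z}\,.
\label{eq:spec}
\end{equation}
Define
\begin{equation}
\hat m_L=\hat p\quad\text{for }x<0\,,\qquad\hat m_L=U_L\,\hat p\,U_L\quad\text{for }x>0\,.
\end{equation}
The reflection reverses the sign of $\partial_\ell$, so $\hat m_L$ acts as $\im\sgn(x)\partial_\ell$ inside every strip, in agreement with (\ref{eq:nf}). In terms of the function $\Phi$ in (\ref{eq:sol}),
\begin{equation}
\hat H_{U_L}=-\im\partial_x\otimes1\,,\qquad\hat m_L=1\otimes\hat p\,.
\end{equation}
The spectral projections of these operators commute, which proves (iii). The sector $\mathcal{H}_+$ is spanned by the modes with $r\ge0$. Every state in it has $\hat m_L\ge\vartheta/L>0$ at all times, including during the transition, and cannot tunnel to negative mass.

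In the model with $\ell<L$, the operator $\hat m_L$ is a self-adjoint extension of $\hat m$. On the full Hilbert space it is not, as section \ref{sec:nogo} requires, because it obeys boundary conditions on the lines $\ell=jL$. It agrees with $\hat m$ on all states in the domain of the closure of $\hat m$ that vanish on these lines. For such states, its discrete distribution has the same mean and variance as the continuous distributions (\ref{eq:P}).

\subsection{Cell-independent extensions}
\label{sec:mob}

One may prefer a theory with no scale $L$, in which the outcome of the transition does not depend on the fiducial cell. The replacement $u\to S_au$ lengthens the cell and leaves $\Pin$ unchanged. We call an extension \emph{cell-independent} if this replacement also leaves $\Pout$ unchanged, for all $u$ and all $a>0$. Any extension for which $\Pout$ is determined by $\Pin$ has this property. We will show the following.
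\begin{quote}\itshape
Up to a constant phase in $U$, the cell-independent extensions are in one-to-one correspondence with the maps
\begin{equation}
g(m)=\frac{c_1m+c_2}{c_3m+c_4}\,,\qquad c_i\in\R\,,\quad c_1c_4-c_2c_3=-1\,.
\label{eq:g}
\end{equation}
In every state $\Pout$ is the image of $\Pin$ under $g$. The probability of positive mass is conserved for all states if and only if $g(m)=m_0^2/m$ for some $m_0>0$.
\end{quote}

We first construct these extensions, using the standard action of M\"obius maps on Hardy spaces. Since $|g'|=(c_3m+c_4)^{-2}$, the operator
\begin{equation}
(GF)(m)=\frac{F(g(m))}{c_3m+c_4}
\end{equation}
is unitary on $L^2(\R)$. It sends $1/(m-\zeta)$ to a multiple of $1/(m-g^{-1}(\zeta))$. These functions span a dense subspace of $\cA_+$ for ${\rm Im}\,\zeta<0$, and of $\cA_-$ for ${\rm Im}\,\zeta>0$. As $g$ exchanges the two half-planes, $G$ maps $\cA_+$ onto $\cA_-$. Therefore $U_g=\cW^*G^{-1}\cB$ is unitary on $\cK$, and
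\begin{equation}
U_g^*\,W(f)\,U_g=B(f\circ g)
\label{eq:Ug}
\end{equation}
for all bounded $f$. This says that $\Pout$ is the image of $\Pin$ under $g$, so $U_g$ is cell-independent.

For the converse we follow the method of Brown and Halmos for Toeplitz operators \cite{BH}. Let $U$ be cell-independent and set
\begin{equation}
w(m)=\frac{m-\im}{m+\im}\,,\qquad A=U^*W(w)U\,.
\end{equation}
The functions $w^n/(\sqrt\pi(m+\im))$ with $n\ge0$ form an orthonormal basis of $\cA_+$, on which $W(w)$ acts by $n\to n+1$. Hence $A$ is an isometry whose range has codimension one.

Cell independence gives $S_a^*AS_a=A$. If $u,v\in L^2(\R)$ vanish for $\ell<-a$, we can translate both by $a$ and evaluate the matrix element of $A$, and the result does not depend on $a$. This defines a translation-invariant form of norm one on a dense subspace of $L^2(\R)$. Such a form is given by a Fourier multiplier, so $A=B(h)$ for a function $h$ with $|h|\le1$. Since $A$ is an isometry,
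\begin{equation}
\|u\|=\|\cB^*h\,\cB u\|\le\|h\,\cB u\|\le\|u\|\,,
\end{equation}
and both inequalities are equalities. The first then gives $h\cA_-\subset\cA_-$. The second, applied to $u=e^{-\ell}$, gives $|h|=1$ almost everywhere. Thus $h$ is an inner function of the lower half-plane.

For an inner function, the codimension of $h\cA_-$ is finite only if $h$ is a finite Blaschke product, and it then equals the number of factors \cite{nikolski}. Here the codimension is one, so $h$ is a M\"obius map from the lower half-plane onto the unit disc. Consequently $g=w^{-1}\circ h$ maps the lower half-plane onto the upper one and has the form (\ref{eq:g}). By (\ref{eq:Ug}), the unitary operator $UU_g^*$ commutes with $W(w)$. It therefore preserves the kernel of $W(w)^*$, and so multiplies the basis vector $n=0$ by a phase. Applying $W(w)$ repeatedly shows that it multiplies all basis vectors by the same phase. Hence $U$ is a phase times $U_g$.

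Finally, $B(f)$ determines $f$ almost everywhere \cite{BH}. By (\ref{eq:Ug}), the probability of $m>0$ is conserved for all states precisely if $g$ maps $(0,\infty)$ onto itself. Since $g$ reverses orientation, it must then exchange $0$ and $\infty$, so $g(m)=m_0^2/m$. This completes the proof.

With $M_0=4\pi m_0$, the last family obeys
\begin{equation}
M_{\rm WH}\,M_{\rm BH}=M_0^2
\label{eq:inv}
\end{equation}
as an exact relation between the two mass distributions. Its boundary condition is the Hankel transform
\begin{equation}
\Psi(0^+,\ell)=m_0\int_0^\infty\td\ell'\,J_0\big(2m_0\sqrt{\ell\ell'}\big)\,\Psi(0^-,\ell')\,.
\end{equation}
To check this, note that the transform sends $e^{-\zeta\ell}$, with ${\rm Re}\,\zeta>0$, to $(m_0/\zeta)e^{-m_0^2\ell/\zeta}$. Taking $(c_1,c_2,c_3,c_4)=(0,m_0,1/m_0,0)$, we find that $G\cW$ maps the latter function to $\im\,\cB e^{-\zeta\ell}$. These exponentials span a dense subspace, so the transform equals $\im U_g$.

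\subsection{Extensions without sign tunnelling}
\label{sec:sign}

We can also drop cell independence and ask only that the probability of positive mass be conserved. Let $\hat D=-\im(\ell\partial_\ell+\frac12)$, which is self-adjoint on $\cK$. The Mellin transform calculation in appendix \ref{app:mel} gives
\begin{equation}
B(1_{m>0})=\frac{1}{1+e^{-2\pi\hat D}}\,,\qquad W(1_{m>0})=\frac{1}{1+e^{2\pi\hat D}}\,.
\label{eq:fermi}
\end{equation}
The function $s\mapsto(1+e^{-2\pi s})^{-1}$ is injective, so the probability is conserved for all states if and only if $U^*\hat DU=-\hat D$. The inversion $(Ju)(\ell)=\ell^{-1}u(1/\ell)$ is one solution. For any other solution $JU$ commutes with $\hat D$, which has simple spectrum. We conclude that \emph{the probability of positive mass is conserved for all states if and only if}
\begin{equation}
U=J\,e^{\im\gamma(\hat D)}
\label{eq:JD}
\end{equation}
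\emph{for a real measurable function $\gamma$}.

None of the extensions $e^{\im\chi(1/\ell)}$ belongs to this class. They commute with $\ell$, so conjugating $e^{\im t\hat D}\ell e^{-\im t\hat D}=e^t\ell$ by such a $U$ cannot reverse the sign of $\hat D$.

For the extensions (\ref{eq:JD}), the self-adjoint operator $-\sgn(x)\hat D$ acts on $\Phi$ as $1\otimes\hat D$ and is conserved. It quantises the product $m\ell$. On its invariant subspace $m\ell\ge E$, equation (\ref{eq:fermi}) gives
\begin{equation}
\Pout(m<0)=\Pin(m<0)\le\frac{1}{1+e^{2\pi E}}
\end{equation}
for every state. This probability is never exactly zero, by (\ref{eq:fermi}), but it is exponentially small in $E$ and is not changed by the transition.

\subsection{Semiclassical expectation values}
\label{sec:ev}

We now return to $U_L$ and show that exact conservation and positivity are compatible with the effective geometry of \cite{GR}. For an integer $n\ge1$, take $\Phi=\phi(x)u(\ell)$ with
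\begin{equation}
\phi(x)=\Big(\frac{\sigma_\Lambda^2}{\pi}\Big)^{1/4}e^{-\frac12\sigma_\Lambda^2x^2-\im\Lambda_cx}\,,\qquad
u(\ell)=\mathcal{N}e^{\im m_c\ell}\sin^n\frac{\pi\ell}{L}\quad(0<\ell<L)\,,
\label{eq:state}
\end{equation}
where $\mathcal{N}$ normalises $u$ and $u=0$ for $\ell>L$. Expanding the sine shows that $u$ contains only the masses $m_c+(2r-n)\pi/L$ with $r=0,\dots,n$. If $m_c-n\pi/L$ is a positive eigenvalue (\ref{eq:spec}), the state therefore lies in $\mathcal{H}_+$. Its mass has mean $m_c$ and standard deviation $n\pi/(L\sqrt{2n-1})$ at all times.

Let $\mu_a=\int\td\ell\,\ell^a|u|^2$. In appendix \ref{app:ev} we find the exact expressions
\begin{align}
\langle\hat\eta\rangle&=3^{1/3}\mu_{-1/3}\,F_{1/3}(T)\,,\label{eq:eta}\\
\langle\hat\xi\rangle&=m_c\,\mu_2-3^{1/3}\mu_{5/3}\,F_{1/3}(T)+\Lambda_c\,\mu_1F_1(T)\,,\label{eq:xi}
\end{align}
where
\begin{equation}
F_a(T)=\int\td x\,|x|^a|\phi(x-T)|^2=\frac{\Gamma\big(\frac{a+1}{2}\big)}{\sqrt\pi\,\sigma_\Lambda^a}\;{}_1F_1\Big(-\frac a2,\frac12,-\sigma_\Lambda^2T^2\Big)\,.
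\label{eq:F}
\end{equation}
These functions are smooth and even in $T$, and $\langle\hat\eta\rangle>0$ everywhere. Insert them into (\ref{eq:metric}) with $t=T$ and $N=\langle\hat\eta\rangle^{-2}$, and set $\td v=\td z+\td T/(\langle\hat\eta\rangle\langle\hat\xi\rangle)$. The result is
\begin{equation}
\td s^2=\frac{\langle\hat\xi\rangle}{\langle\hat\eta\rangle}\td v^2-\frac{2\,\td v\,\td T}{\langle\hat\eta\rangle^2}+\langle\hat\eta\rangle^2\td\Omega^2\,,
\end{equation}
which is regular for all $T$.

For large $n$ the density $|u|^2$ is symmetric about $L/2$ with variance of order $L^2/n$, and Laplace's method gives $\mu_a=(L/2)^a(1+O(1/n))$. Positivity only requires $n<m_cL/\pi$, so this regime is available whenever $m_cL\gg1$. With $k_c=2/L$ and $\beta=2m_c/k_c^2$, equations (\ref{eq:eta}) and (\ref{eq:xi}) then become the sharply peaked expectation values of \cite{GR,GR2}, up to relative corrections of order $1/n$ in their coefficients. Here the constant playing the role of $\beta$ belongs to the state, and its positivity follows from the choice of sector.

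\section{Discussion}
\label{sec:dis}

We have constructed the mass operator of the unimodular Schwarzschild--(A)dS model and used it to replace statements about Gaussian wave packets by statements about all states. Unitarity, exact mass conservation and an unrestricted cell length cannot all hold for the mass operator (\ref{eq:ops}). If the cell length is bounded, conservation selects a unique boundary condition at the singularity, and the theory has an exact positive-mass sector containing the known effective geometry. If instead the transition is required to be independent of the cell and to preserve the sign of the mass, the boundary condition is unique up to one mass scale and a phase, and the mass is inverted.

In the coordinates $x$ and $1/k$, the operators (\ref{eq:nf}) are the two partial derivatives on a pair of opposite quadrants. The existence of a conserved self-adjoint mass is thus an instance of Segal's problem on commuting self-adjoint extensions \cite{fuglede}. The construction in section \ref{sec:L} glues the two branches into strips, for which such extensions are well understood \cite{JP,PT}. The proofs in sections \ref{sec:nogo} to \ref{sec:sign} use only the form (\ref{eq:nf}), so they apply to any reduced model that can be brought to it.

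Each of the two possibilities has a cost. In the first, the mass spectrum is discrete with a spacing set by the infrared scale $L$, as in \cite{CAF,kastrup}. Exact positivity refers to the operator $\hat m_L$; the continuous distributions (\ref{eq:P}) always have a tail at negative mass. In the second, a large black hole turns into a small white hole, and only the mass $M_0$ is returned unchanged. An inverse relation between the masses is mentioned in \cite{BMM2} as one possible choice of initial conditions in a polymer model, whereas (\ref{eq:inv}) holds for every state. In both cases the mass on the far side of the transition is measured in a different asymptotic region, so the model alone does not force us to demand that it be conserved.

All our results are confined to minisuperspace, with the inner product of \cite{GR}. Whether a positive-mass sector remains invariant once matter or inhomogeneities are included is open, and it is this that would decide the stability of the vacuum. It would also be useful to know whether a physical boundary, such as the surface of a collapsing star, can supply the bound on the cell length that mass conservation needs.

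\appendix

\section{Appendix: Technical details of calculations}

\subsection{Transformation of the operators}
\label{app:nf}

We have $2\eta^2\td\eta\,\td k=2|k|^3\td x\,\td\ell$ as measures, so (\ref{eq:transf}) is unitary. After the Fourier transform in $\xi$, the operators (\ref{eq:ops}) become
\begin{equation}
\hat H_S=\frac{\im k\partial_\eta-1}{\eta^2}\,,\qquad
\hat m=\im\Big(X+\frac32k\Big)+\frac23\eta\,,\qquad X:=k^2\partial_k+\frac k3\eta\partial_\eta\,.
\end{equation}
They act on $\hat\psi=2^{-1/2}|k|^{-3/2}e^{-\im\eta/k}\Psi$. In $\hat H_S$, the derivative of the exponential cancels the term $-1$, and $\im k\eta^{-2}\partial_\eta=-\im\partial_x$. For $\hat m$ we use
\begin{equation}
X\Big(\frac\eta k\Big)=-\frac23\eta\,,\qquad X|k|^{-3/2}=-\frac32k\,|k|^{-3/2}\,,\qquad Xx=0\,,\qquad X\ell=\sgn(x)\,.
\end{equation}
The first two identities cancel the terms without derivatives, and the last two give (\ref{eq:nf}).

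A state lies in the domain of $\hat H_S^*$ precisely if the distribution $\eta^{-2}(\im k\partial_\eta-1)\hat\psi$ is square-integrable. This expression contains no derivative in $k$, so after smearing in $\eta$ it is a locally integrable function of $k$ and has no part supported at $k=0$. The condition is therefore that $\partial_x\Psi$ is square-integrable on each half-line.

If $\Psi$ is smooth and compactly supported in $x\ne0$, $\ell>0$, then $\psi$ is compactly supported in $\eta$ and of Schwartz class in $\xi$. The coefficients of $\hat m$ are polynomials, so cutting off $\psi$ at large $|\xi|$ gives a sequence converging in the graph norm. Such $\Psi$ therefore lie in the domain of the closure of $\hat m$. Conversely, if $\psi$ has compact support, then for each $x\ne0$ the function $\Psi(x,\cdot)$ has compact support in $(0,\infty)$, because $\eta^3=3|x|/\ell$. The closure of $\hat m$ thus has the domain $L^2(\R;H_0^1(0,\infty))$.

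\subsection{Probability of positive mass}
\label{app:mel}

The Mellin representation $u(\ell)=(2\pi)^{-1/2}\int\td s\,\tilde u(s)\,\ell^{-1/2+\im s}$ is unitary and turns $\hat D$ into multiplication by $s$. For smooth $\tilde u$ of compact support and ${\rm Im}\,m<0$, we may exchange the integrals to obtain
\begin{equation}
(\cB u)(m)=\int\frac{\td s}{2\pi}\,\tilde u(s)\,\Gamma\big(\tfrac12+\im s\big)\,(\im m)^{-1/2-\im s}\,.
\end{equation}
On the positive real axis $(\im m)^{-1/2-\im s}=e^{-\im\pi/4}e^{\pi s/2}m^{-1/2-\im s}$. Using unitarity of the Mellin transform in $m$, together with $|\Gamma(\frac12+\im s)|^2=\pi/\cosh\pi s$, we find
\begin{equation}
\int_0^\infty\td m\,|\cB u|^2=\int\td s\,\frac{e^{\pi s}}{2\cosh\pi s}|\tilde u(s)|^2=\int\td s\,\frac{|\tilde u(s)|^2}{1+e^{-2\pi s}}\,.
\end{equation}
By density this gives the first equation in (\ref{eq:fermi}). The second follows from $W(1_{m>0})=1-B(1_{m>0})$.

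\subsection{Expectation values}
\label{app:ev}

Under (\ref{eq:transf}), the operators $\hat\eta$ and $\hat\xi=\im\partial_k$ become
\begin{equation}
\hat\eta=\Big(\frac{3|x|}{\ell}\Big)^{1/3}\,,\qquad
\hat\xi=\ell\,\hat m\,\ell-\ell^{5/3}(3|x|)^{1/3}+\im\ell\sgn(x)\Big(x\partial_x+\frac12\Big)\,.
\label{eq:xiop}
\end{equation}
The state (\ref{eq:state}) lies in the domain of $\hat\xi$, since $u$ is continuous and piecewise smooth and vanishes at $\ell=0$ and for $\ell\ge L$. It equals $\phi(x-T)u$ for $x<0$ and $\phi(x-T)U_Lu$ for $x>0$, where
\begin{equation}
(U_Lu)(\ell)=\mathcal{N}e^{\im m_cL}e^{-\im m_c\ell}\sin^n\frac{\pi\ell}{L}\,.
\end{equation}
The density in $\ell$ is the same on both branches, which gives (\ref{eq:eta}) and the second term in (\ref{eq:xi}).

In the first term of $\hat\xi$, the derivative of the modulus of $u$ contributes a total derivative that integrates to zero. The phase contributes $m_c\mu_2$ on each branch, since both the phase and $\hat m$ change sign between them. In the last term, the modulus of $\phi$ contributes a multiple of $\partial_x(x|\phi|^2)$, which integrates to zero on each half-line. The phase of $\phi$ contributes $\Lambda_c\mu_1F_1(T)$. Finally, (\ref{eq:F}) is the standard formula for the absolute moments of a Gaussian with mean $T$ and variance $1/(2\sigma_\Lambda^2)$.

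\end{document}
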